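\documentclass[11pt,oneside]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb,mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Off}{\mathrm{Off}}
\newcommand{\On}{\mathrm{On}}

\title{An elementary proof of the infinite time Silver dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Coskey and Hamkins proved that there is a perfect set of infinite
  time eventual degrees, and that equality is Borel reducible to every
  infinite time eventually enumerable equivalence relation. We prove
  this using only Baire category and the L\"owenheim--Skolem theorem.
  The argument needs no constructible sets, generic extensions or
  absoluteness theorems. Its one lemma also gives a short proof of the
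  theorem of Welch on which the original argument rests, that a Cohen
  real over $L_\Sigma$ preserves $\lambda$, $\zeta$ and $\Sigma$.
\end{abstract}
\maketitle

\section{Introduction}

Equivalence relations on Cantor space $2^\omega$ are compared by means
of \emph{reductions}, where a reduction from $E$ to $F$ is a function
$f$ satisfying
\[x\mathrel{E}y\iff f(x)\mathrel{F}f(y).\]
One writes $E\leq_BF$ when $f$ can be chosen Borel. Among the Borel
relations with countable classes, equality is least by Silver's
theorem, and there is a greatest one, $E_\infty$. Coskey and Hamkins
\cite{CH} used infinite time Turing machines to define a larger class,
the eventually enumerable relations, and showed that both bounds
survive. The upper bound is obtained by adapting the classical
argument. The lower bound is their central new result, and it does not
follow from Silver's theorem, which concerns coanalytic relations. Our
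purpose is to give it an elementary proof.

The proof in \cite{CH} goes through the constructible hierarchy. It
starts from Welch's analysis of the ordinals $\lambda$, $\zeta$ and
$\Sigma$ associated with the machines. A Boolean-valued simulation,
due to Hamkins, then gives Welch's theorem that these ordinals are
preserved by a Cohen real over $L_\Sigma$. Finally one takes a perfect
set of mutually generic reals, and uses the fact that every real
eventually writable from $x$ lies in $L_{\zeta^x}[x]$. The
preservation theorem was later proved by Carl and Schlicht \cite{CS}
for reals generic over $L_{\Sigma+1}$, and by Angl\`es d'Auriac and
Monin \cite{AM} for reals generic over $L_\Sigma$. These proofs
develop forcing over levels of $L$ in order to show that
$L_\zeta[c]\prec_{\Sigma_2}L_\Sigma[c]$.

A softer proof of the lower bound can be assembled from general
theorems. By coding computations and their loops one shows that
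eventual equivalence is absolutely $\mathbf\Delta^1_2$. Such sets have
the Baire property, by a forcing and absoluteness argument of Solovay
and of Fenstad and Normann \cite{FN}. The theorems of Kuratowski--Ulam
and Mycielski \cite{My} then produce the perfect set.

We keep only the last step, Mycielski's construction, and reach it
directly. For each tape cell and each interval of time, we record the
basic open sets in which the cell stays $0$ for comeager many inputs,
and those in which it fails to do so for comeager many inputs. This
record is a structure on $\omega_1$ in a countable language. Take two
elementary initial segments $\delta<\theta$ of it. Then on comeager
many inputs, every program that has not halted by time $\delta$ loops
forever between the times $\delta$ and $\theta$. There is no need to
know which ordinals these are, or to compute the record on a machine.

The ingredients have precedents. The criterion for a permanent loop,
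and the closing-off argument for a single input, are due to Hamkins
and Lewis \cite[Theorem~1.1]{HL}. The connection between loops and
$\Sigma_2$-elementarity is Welch's \cite{We00}, and he notes in
\cite{We14} that L\"owenheim--Skolem bounds the loop of a single
computation. Tracking the conditions that force a cell value is
Hamkins's idea in \cite{CH}, and reflection of statements about
forcing underlies \cite{CS,AM}. Our contribution is to do the
reflection in a small structure on the ordinals, where the required
elementarity is automatic.

The next section fixes our conventions about the machines. The third
contains the whole proof of the lower bound, which also answers the
question from \cite{CH} of whether $E_0$ reduces to the infinite time
degree relations. In the fourth we recover Welch's theorem, under its
original hypothesis, by taking $(\delta,\theta)=(\zeta,\Sigma)$. The
last section completes the picture with a brief proof of the upper
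bound.

\section{The infinite time machines}

We use the machines of \cite{HL}. A program runs on an input
$x\in2^\omega$, may consult a parameter $z\in2^\omega$, and takes
ordinary Turing steps at successor times. At a limit time the head is
at the left end, the state is a fixed limit state, and the tapes obey
the \emph{limit rule}: a cell shows $0$ if and only if it showed $0$
throughout some final segment of the earlier times.

We let a halted machine keep its configuration forever. We also give
each machine an extra cell, its \emph{flag}, which shows $1$ exactly
when the machine has halted. The limit rule then holds for every cell
at every limit time. For each countable $\alpha$, the configuration at
time $\alpha$ is a Borel function of the input. This follows by
induction, since each cell value, state and head position at a time
$\alpha>0$ is given by a countable Boolean combination of earlier
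ones.

A real $y$ is \emph{writable} from $x$ if some program on input $x$
halts with output $y$. It is \emph{eventually writable} from $x$ if
some program on input $x$ has $y$ on its output tape from some time
on, and \emph{accidentally writable} from $x$ if it appears on a tape
at some time in some computation on input $x$. We say ``from $x$ and
$z$'' when the parameter $z$ is allowed. Mutual writability is denoted
by $\equiv_\infty$ and mutual eventual writability by
$\equiv_{e\infty}$. The classes of the latter are the \emph{eventual
degrees}. A function $f$ is (\emph{eventually}) \emph{computable} if a
single program, with a fixed parameter, (eventually) writes $f(x)$ on
each input $x$.

\section{Enumerable equivalence relations}

Following \cite{CH}, call an equivalence relation $E$ on $2^\omega$
(\emph{eventually}) \emph{enumerable} if some (eventually) computable
function sends each $x$ to a sequence listing $[x]_E$. If $z$ is the
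parameter of this function, then every member of $[x]_E$ is eventually
writable from $x$ and $z$: run the enumeration, displaying only the
entry in question.

\begin{thm}[Coskey--Hamkins]\
  \label{thm_silver}
  \begin{itemize}
  \item Some perfect set of reals has pairwise distinct eventual
    degrees.
  \item Every eventually enumerable equivalence relation $E$ satisfies
    $\mathord{=}\leq_BE$.
  \end{itemize}
\end{thm}

We shall deduce this from the following bound, which is uniform in
both the program and the input.

\begin{prop}
  \label{prop_bound}
  Fix a parameter $z$. There are a countable ordinal $\delta$ and a
  comeager set $G\subseteq2^\omega$ such that the following hold for
  every program $e$, where $g_e(x)$ denotes the content of its output
  tape at time $\delta$ on input $x\in G$.
  \begin{itemize}
  \item The function $g_e\colon G\to2^\omega$ is continuous.
  \item If $e$ eventually writes $y$ on input $x\in G$, then
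    $y=g_e(x)$.
  \end{itemize}
\end{prop}

Granting the proposition for now, the theorem follows by a standard
form of Mycielski's construction. For a finite binary string $p$, let
$[p]$ be the set of reals extending $p$.

\begin{proof}[Proof of Theorem~\ref{thm_silver}]
  Fix $z$, and let $R$ be the set of pairs $(x,y)$ such that $y$ is
  eventually writable from $x$ and $z$. Then $R$ is covered by the
  meager set $(2^\omega\smallsetminus G)\times2^\omega$ and the graphs
  of the $g_e$. Each graph is nowhere dense. Indeed, given
  $[p]\times[q]$, choose $x\in G\cap[p]$ and $q'\supseteq q$ with
  $g_e(x)\notin[q']$. By continuity, $[p']\times[q']$ misses the graph
  for every long enough $p'\subset x$. Hence $R$ is covered by an
  increasing sequence of symmetric nowhere dense sets $N_n$.

  Recursively choose nonempty strings $u_n^0,u_n^1$ of equal length so
  that
  \[\bigl([su_n^0]\times[tu_n^1]\bigr)\cap N_n=\emptyset
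    \quad\text{for all $s,t$ of length }|u_0^0\cdots u_{n-1}^0|.\]
  To do so, treat the finitely many pairs $(s,t)$ in turn, extending
  $u_n^0$ and $u_n^1$ each time to avoid $N_n$, and then pad them to
  the same length. Define a continuous map on $2^\omega$ by
  \[\pi(a)=u_0^{a(0)}u_1^{a(1)}u_2^{a(2)}\cdots.\]
  If $a(n)\neq b(n)$, then $(\pi(a),\pi(b))\notin N_n$. So if $a$ and
  $b$ differ infinitely often, then $(\pi(a),\pi(b))\notin R$.

  Let $a^*$ be the concatenation of the finite initial segments of
  $a$. If $a\neq b$, then $a^*$ and $b^*$ differ infinitely often.
  Thus $a\mapsto\pi(a^*)$ is a continuous reduction of equality to
  every equivalence relation contained in $R$. Taking $z$ to be the
  parameter of an enumeration of $E$ gives the second statement. Since
  $\equiv_{e\infty}$ is also contained in $R$, the range of this map
  is a perfect set as in the first.
\end{proof}

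Coskey and Hamkins ask whether the relation $E_0$, of agreement in all
but finitely many places, reduces to either degree relation. The map
$\pi$ already does this, since it sends $E_0$-equivalent reals to
$E_0$-equivalent reals, and these are writable from each other.

\begin{cor}
  The relation $E_0$ is continuously reducible to both $\equiv_\infty$
  and $\equiv_{e\infty}$.
\end{cor}

It remains to prove Proposition~\ref{prop_bound}. For a Borel set $A$,
say that $p$ \emph{forces} $A$, written $p\Vdash A$, if
$[p]\smallsetminus A$ is meager. Let $U(A)$ be the union of the sets
$[p]$ with $p\Vdash A$. Then $A$ and $U(A)$ differ by a meager set.
For $U(A)\smallsetminus A$ is a countable union of meager sets, while
$A$ agrees off a meager set with some open set, which must be
contained in $U(A)$.

Fix $z$, and let $i$ range over the countably many cells of all the
programs. For countable ordinals $\alpha,\beta$, consider the Borel
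set
\[\Off_i(\alpha,\beta)=\{x:\text{on input $x$, cell $i$ shows $0$ at
  every time in }[\alpha,\beta)\}\]
and its complement $\On_i(\alpha,\beta)$.

\begin{defn}
  Let $\theta\leq\omega_1$.
  \begin{itemize}
  \item $M_\theta$ is the structure with universe $\theta$ which has,
    for each $i$ and $p$, the two binary relations
    $p\Vdash\Off_i(\alpha,\beta)$ and $p\Vdash\On_i(\alpha,\beta)$.
  \item A real $x$ is \emph{typical below $\theta$} if
    $x\in A\iff x\in U(A)$ whenever $A$ is $\Off_i(\alpha,\beta)$ or
    $\On_i(\alpha,\beta)$ with $\alpha,\beta<\theta$.
  \end{itemize}
\end{defn}

\begin{lem}
  \label{lem_loop}
  Let $\delta<\theta$ be countable limit ordinals with
  $M_\delta\prec_{\Sigma_2}M_\theta$, and let $x$ be typical below
  $\theta$. Then every computation on input $x$ either halts before
  $\delta$ or repeats its behavior on $[\delta,\theta)$ forever.
\end{lem}

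\begin{proof}
  Suppose that cell $i$ shows $0$ at time $\delta$. Then
  $x\in\Off_i(\alpha,\delta)$ for some $\alpha<\delta$, and some
  $p\subset x$ forces this set. So the statement
  \[\forall\beta\;\;p\Vdash\Off_i(\alpha,\beta)\]
  holds in $M_\delta$, and hence in $M_\theta$. Since $x$ is typical,
  the cell shows $0$ throughout $[\alpha,\theta)$, and therefore also
  at time $\theta$.

  Suppose instead that cell $i$ shows $1$ at time $\delta$. Then some
  $p\subset x$ forces $\On_i(\delta,\delta+1)$. By the limit rule, $p$
  forces $\On_i(\alpha,\delta)$ for every $\alpha<\delta$. So for each
  $\alpha<\delta$ the statement
  $\exists\beta\;p\Vdash\On_i(\alpha,\beta)$ holds in $M_\theta$, and
  hence in $M_\delta$. That is,
  \[\forall\alpha\,\exists\beta\;\;p\Vdash\On_i(\alpha,\beta)\]
  holds in $M_\delta$, and hence in $M_\theta$. Since $x$ is typical,
  the cell shows $1$ cofinally often below $\theta$, and therefore
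  also at time $\theta$.

  Now take a computation which has not halted before $\delta$. Its
  flag shows $0$ at $\theta$, so its whole configuration at $\theta$
  is the same as at $\delta$. Write $\theta=\delta+\rho$. By induction
  on $\eta$, this configuration recurs at time $\delta+\rho\cdot\eta$.
  The successor step holds because the machine is deterministic. At a
  limit step, the cells showing $0$ at $\delta$ have shown $0$ ever
  since, and the others have shown $1$ cofinally often.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_bound}]
  The language of $M_{\omega_1}$ is countable. Closing under Skolem
  functions, we find countable limit ordinals $\delta<\theta$ with
  $M_\delta\prec M_\theta\prec M_{\omega_1}$. Let $G$ be the set of
  reals typical below $\theta$. It is comeager, since its definition
  involves only countably many sets $A$. The complementary sets
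  $\Off_i(\delta,\delta+1)$ and $\On_i(\delta,\delta+1)$ both meet $G$
  in relatively open sets, so each $g_e$ is continuous. By
  Lemma~\ref{lem_loop}, the real $g_e(x)$ is on the output tape at
  arbitrarily late times, so it is the only possible eventual output.
\end{proof}

This completes the proof of Theorem~\ref{thm_silver}.

\section{Cohen generic inputs}

We have bypassed Welch's preservation theorem, but it too follows from
Lemma~\ref{lem_loop}. Let $\lambda^x$, $\zeta^x$ and $\Sigma^x$ be the
suprema of the ordinals having a code that is, respectively, writable,
eventually writable and accidentally writable from $x$. The
superscript is omitted when $x=0$. A real is \emph{Cohen generic over
$L_\Sigma$} if it has an initial segment in every dense subset of
$2^{<\omega}$ belonging to $L_\Sigma$.

\begin{thm}[Welch]
  \label{thm_generic}
  Every real $c$ which is Cohen generic over $L_\Sigma$ satisfies
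  $(\lambda^c,\zeta^c,\Sigma^c)=(\lambda,\zeta,\Sigma)$.
\end{thm}

Like the earlier proofs, ours uses the $\lambda$-$\zeta$-$\Sigma$
theorem \cite{We00,We09} (see also \cite[Section~2]{CSW}). We need
only the following part of it, which mentions no oracle: the ordinals
$\lambda<\zeta<\Sigma$ are countable limits of admissible ordinals,
and
\[L_\lambda\prec_{\Sigma_1}L_\zeta\prec_{\Sigma_2}L_\Sigma.\]
Take $z=0$ in the definitions of the last section. The hypotheses of
Lemma~\ref{lem_loop} are then routine to check.

\begin{lem}\
  \label{lem_check}
  \begin{itemize}
  \item $M_\lambda\prec_{\Sigma_1}M_\zeta\prec_{\Sigma_2}M_\Sigma$.
  \item If $c$ is Cohen generic over $L_\Sigma$, then $c$ is typical
    below $\Sigma$.
  \end{itemize}
\end{lem}

\begin{proof}
  Code Borel sets by well-founded terms, built from the sets
  $\{x:x(n)=1\}$ by complements and intersections of countable
  families. The induction in Section~2 defines codes for
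  $\Off_i(\alpha,\beta)$ and $\On_i(\alpha,\beta)$ by recursion on
  time. The set of strings forcing a coded set is given by recursion
  on the code:
  \begin{align*}
    p\Vdash\{x:x(n)=1\}&\iff n<|p|\text{ and }p(n)=1,\\
    p\Vdash\neg A&\iff\text{no $q\supseteq p$ forces }A,\\
    p\Vdash\textstyle\bigcap_jA_j&\iff p\Vdash A_j\text{ for all }j.
  \end{align*}
  Here $\neg A$ is the complement of $A$, and the second clause holds
  because $A$ and $U(A)$ differ by a meager set. By the recursion
  theorem for admissible sets \cite[Section~I.6]{Ba}, both recursions
  define total functions in every admissible set containing $\omega$,
  correctly and by fixed $\Sigma_1$ formulas. The same is then true in
  $L_\gamma$ when $\gamma$ is a countable limit of admissibles. So for
  such $\gamma$ the relations of $M_\gamma$ are $\Delta_1$ over
  $L_\gamma$, uniformly in $\gamma$. This gives the first statement.

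  For the second, we show that $c\in A\iff c\in U(A)$ by induction on
  the codes in $L_\Sigma$. The atomic case is immediate. The strings
  forcing $A$ or $\neg A$ form a dense set in $L_\Sigma$, so $c$ lies
  in exactly one of the disjoint sets $U(A)$ and $U(\neg A)$. This
  handles complements. Let $A=\bigcap_jA_j$. If $c\in U(A)$, then $c$
  lies in every $U(A_j)$, and so in $A$. If $c\in A$, then $c$ lies in
  every $U(A_j)$, and so in no $U(\neg A_j)$. But the strings forcing
  either $A$ or some $\neg A_j$ form a dense set in $L_\Sigma$, so
  $c\in U(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_generic}]
  By Lemmas~\ref{lem_loop} and~\ref{lem_check}, every computation on
  input $c$ halts before $\zeta$ or repeats its behavior on
  $[\zeta,\Sigma)$ forever. Suppose it halts, and let $i$ be its flag.
  Then some $p\subset c$ forces $\On_i(0,\beta)$ for some
  $\beta<\zeta$. By $\Sigma_1$-elementarity the same $p$ does so for
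  some $\beta<\lambda$, and so the computation halts before $\lambda$.
  Thus the reals that are writable, eventually writable or
  accidentally writable from $c$ appear on a tape by time $\lambda$,
  $\zeta$ or $\Sigma$, respectively.

  We finish by diagonalizing. Given a code $w$ for an ordinal
  $\alpha$, simulate all programs on input $c$ through time $\alpha$,
  use $w$ to arrange the tape contents that occur in an
  $\omega$-sequence, and let $d(w)$ be the diagonal real differing
  from them all. Let $d(w)=0$ if $w$ does not code an ordinal. Since
  the machines can recognize well-orders and count through them
  \cite[Theorem~2.2]{HL}, the total function $d$ is computable with
  parameter $c$.

  If $w$ is writable, eventually writable or accidentally writable
  from $c$, then so is $d(w)$, in the same sense. Indeed, simulate the
  computation producing $w$, and at each stage apply $d$ to the
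  relevant tape and copy the result over the output. But $d(w)$
  appears in no computation on input $c$ by time $\alpha$. Hence
  $\alpha<\lambda$, $\alpha<\zeta$ or $\alpha<\Sigma$, respectively.
  This proves $\lambda^c\leq\lambda$, $\zeta^c\leq\zeta$ and
  $\Sigma^c\leq\Sigma$. The reverse inequalities hold because a
  program can erase its input.
\end{proof}

Genericity over $L_\Sigma$ suffices here because Lemma~\ref{lem_loop}
asks for typicality only on intervals that end below $\theta$. No
dense set describing the time $\Sigma$ itself is needed. The proof
applies unchanged with a parameter $z$, using the
$\lambda$-$\zeta$-$\Sigma$ theorem relative to $z$. Thus a Cohen real
over $L_{\Sigma^z}[z]$ preserves $\lambda^z$, $\zeta^z$ and
$\Sigma^z$.

\section{The universal relation}

We close with the upper bound from \cite{CH}. Here $E_\infty$ is the
orbit relation of the free group $F_2=\langle a,b\rangle$ acting on
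its subsets by left translation. The proof is independent of
Sections~3 and~4, and is a compressed form of the classical arguments
of Feldman and Moore \cite{FM} and of Dougherty, Jackson and Kechris
\cite{DJK}.

\begin{thm}[Coskey--Hamkins]
  Every (eventually) enumerable equivalence relation $E$ is the orbit
  relation of a countable group of (eventually) computable bijections,
  and admits an (eventually) computable reduction to $E_\infty$.
\end{thm}

\begin{proof}
  Let $f_n(x)$ be the $n$th entry in the enumeration of $[x]_E$. Let
  $\gamma_{nmk}$ exchange $x$ and $y$ whenever $f_n(x)=y$, $f_m(y)=x$,
  $x(k)=0$ and $y(k)=1$, and let it fix all other reals. These pairs
  are disjoint, so $\gamma_{nmk}$ is an involution. Two distinct reals
  are $E$-equivalent just when some $\gamma_{nmk}$ exchanges them.

  Let $H\leq F_2$ consist of the words in which the exponents of $a$
  sum to $0$. It is freely generated by the elements $a^jba^{-j}$ for
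  $j\in\mathbb Z$. Matching these recursively with the $\gamma_{nmk}$,
  we obtain an action of $H$ whose orbit relation is $E$. Put
  \[S(x)=\{0\}\cup\{k+1:x(k)=1\},\qquad
    A_x=\{ha^k:h\in H,\ k\in S(h^{-1}x)\}.\]
  Then $gA_x=A_{gx}$ for $g\in H$. Conversely, suppose that $gA_x=A_y$
  with $g\in F_2$. The least exponent sum of $a$ is $0$ in both $A_x$
  and $A_y$, so $g\in H$ and $A_{gx}=A_y$. Comparing the powers of $a$
  in these two sets gives $gx=y$. Hence $x\mapsto A_x$ reduces $E$ to
  $E_\infty$.

  Each $hx$, and each bit of $A_x$, is obtained uniformly by finitely
  many applications of the $f_n$ and comparisons of reals. This gives
  the computable case. In the eventual case, compose two computations
  by restarting the outer one whenever the output of the inner one
  changes, and at limits of such changes, and compute the countably
  many bits of $A_x$ in parallel.
\end{proof}

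\end{document}
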